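\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{{\sf W}}
\newcommand{\Dj}{\mathcal{D}^{\rm joint}}
\newcommand{\Dlp}{\mathcal{D}^{\rm LP}}
\newcommand{\Cj}{C^{\rm joint}}
\allowdisplaybreaks

\title{The Capacity of Classical Summation over a Quantum MAC with Joint Processing of Distributed Entanglements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\Sigma$-QMAC, $S$ servers store replicated classical data streams, independent quantum sources distribute entanglement to prescribed cliques of servers, and a receiver recovers the sum of the streams from the qudits that the servers send. Yao and Jafar found the capacity under the constraint that systems from different sources are encoded and measured separately. We remove this constraint. Call a server \emph{shared} if it belongs to more than one clique. When each clique has at most two shared servers, we give the entire download-cost region as an explicit linear program, for every data replication map. The converse allows arbitrary encoding channels, a joint measurement and vanishing error. The result contains the Yao--Jafar theorem and covers every network of bipartite sources. Joint processing can strictly help: in their running example, three bipartite sources attain the rate $4/5$, which otherwise requires $4$-party entanglement. The number two cannot be increased. When a clique may have three shared servers, it is undecidable whether the capacity equals $8/S$, even if no clique has more than four servers.
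\end{abstract}

\section{Introduction}
Entanglement among transmitters can halve the communication needed to compute a function of their data. How much of this gain is available depends on who is entangled with whom. The $\Sigma$-QMAC of Yao and Jafar \cite{YJ} poses the question for the simplest function, a sum. There are $K$ data streams over $\F_d$, each stored at a subset of $S$ servers. There are $T$ independent quantum sources, each feeding a subset of the servers called a clique. The servers send qudits to a receiver, Alice, who wants the sum of the streams. The main theorem of \cite{YJ} gives the least download cost for every placement of the data and the sources.

That theorem assumes \emph{separate processing}. A server in several cliques may not let its systems from different sources interact, and Alice must measure the sources one at a time. The assumption serves the purpose of \cite{YJ}, which is to attribute gains to a particular type of entanglement, and it is noted there that fusing the systems might yield more. In a physical network only the placement of the sources is imposed. We therefore ask for the capacity when each party may do anything with the systems that it holds.

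The answer depends on how the cliques overlap. If no clique contains more than two servers that also belong to other cliques, the capacity is the value of a linear program. If three such servers are allowed, no algorithm determines the capacity exactly.

\section{Significance of joint processing and relationship to prior works}
\subsection{Relationship to prior works}
\noindent{\bf Connection to the $\Sigma$-QMAC and its Extensions:} The closest work is \cite{YJ}, whose schemes use the $N$-sum box \cite{SH,Nsum}. Later work treats erasures \cite{YJerasure}, solves vector linear computation for three transmitters \cite{YJvector}, and gives schemes for more transmitters \cite{Hu,MR,DG}. General encoding channels are allowed in \cite{YJvector}. The capacity results in these extensions concern a single source shared by all transmitters. To our knowledge, the capacity with overlapping sources and unrestricted processing has not been determined before. Our schemes start from the half-MDS boxes of \cite{YJ}. We count the qudits that a server must keep by a symplectic rank, as in entanglement-assisted quantum codes \cite{BDH}.

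\noindent{\bf Connection to Network Entanglement:} For fixed data, Alice receives a state prepared from independent sources by local channels. Such states are studied in \cite{Navascues}, and bipartite sources are known not to produce connected graph states on three or more parties \cite{MLA}. Our converse needs a bound on all of their conditional entropies at once (Lemma \ref{lem:network}). The matching scheme applies generic local unitaries and discards subsystems, much like the random graph states of \cite{CNZ}.

\noindent{\bf Connection to Undecidability in Information Theory:} Word problems for groups have been reduced to network coding by Li \cite{Li}, to almost multilinear matroids by K\"uhne and Yashfe \cite{KY}, and to limits of entropy functions by Yashfe \cite{Yashfe}. From \cite{KY} we take the encoding of a group presentation by a partial Dowling geometry and the use of a torsion-free sofic group. The recovery of a group from a configuration of rank four goes back to von Neumann \cite{vN} and is also used in \cite{Yashfe}. These results concern classical random variables or subspaces. Our contribution is to extract the required geometry from an arbitrary quantum coding scheme. For this we use the entropic sumset inequalities of \cite{KV,Tao}, whose proofs remain valid with quantum side information.

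\subsection{Significance of Key Assumptions}
The sources are independent of each other and of the data, Alice holds no prior entanglement, and the servers do not communicate. These assumptions are retained from \cite{YJ}. The last one matters, since free classical communication would let a connected network create any multiparty state by teleportation. Only the qudits sent to Alice are charged, so a server may receive more qudits than it sends.

\section{Overview of Contribution}
Theorem \ref{thm:main} gives an achievable region for every instance and shows that it is optimal when each clique has at most two shared servers. Theorem \ref{thm:undec} shows that no computable exact description exists with three shared servers. The following observations are consequences of Theorem \ref{thm:main}.
\begin{enumerate}
\item The region of \cite{YJ} is unchanged by non-unitary encoders, a joint measurement and vanishing error, as long as the servers encode different sources separately (Corollary \ref{cor:disjoint}).
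\item If some stream is stored at only one server, bipartite sources joining that server to all others are as good as unrestricted entanglement (Corollary \ref{cor:star}). This can strictly exceed the capacity with separate processing (Section \ref{sec:ex1}).
\item Under symmetric replication, joint processing of bipartite sources gains nothing. Multiparty sources therefore remain necessary in general (Corollary \ref{cor:sym}).
\end{enumerate}

\noindent{\it Notation:} $[n]=\{1,\dots,n\}$ and $(x)^+=\max(x,0)$. For $B\subset[S]$, write $B^c=[S]\setminus B$, $\Delta(B)=\sum_{s\in B}\Delta_s$ and $Q_B=(Q_s)_{s\in B}$. $H$ is the von Neumann entropy, logarithms have base $d$, and $|Q|$ is the dimension of $Q$. Systems are \emph{independent} if they are in a product state. A matrix is \emph{alternating} if it is skew-symmetric with zero diagonal. ${\bf J}$ is block diagonal with blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, its size being clear from the context.

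\section{Problem Formulation}
\subsection{$\Sigma$-QMAC}
An instance is a tuple $(\F_d,S,K,T,\cW,\cE)$. For $k\in[K]$, the stream $\W_k$ of $\F_d$ symbols is stored at the nonempty set of servers $\cW(k)\subset[S]$. For $t\in[T]$, source $t$ feeds the clique $\cE(t)\subset[S]$. A server is \emph{shared} if it lies in $\cE(t)$ for at least two values of $t$. The \emph{overlap} $\sigma(\cE)$ is the largest number of shared servers in one clique.

\subsection{Coding Schemes with Joint Processing}
A scheme has a batch size $L$, and we write $\W_k\in\F_d^L$ for one batch of stream $k$. Source $t$ prepares a state $\rho_t$ of finite-dimensional systems $(A_{t,s})_{s\in\cE(t)}$. The initial state is $\bigotimes_t\rho_t$. Server $s$ applies a quantum channel, which may depend on the data that it stores, from $\bigotimes_{t:s\in\cE(t)}A_{t,s}$ to a system $Q_s$ of fixed dimension. Alice performs any measurement on $Q_{[S]}$ and outputs an estimate of $\sum_k\W_k$. The error probability is computed for uniform $\W=(\W_1,\dots,\W_K)$.

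\subsection{Feasible Region and Capacity}
A tuple $\bm\Delta\in\mathbb{R}_+^S$ is feasible if for every $\epsilon>0$ some scheme has error probability at most $\epsilon$ and $\log|Q_s|\le L(\Delta_s+\epsilon)$ for all $s$. The feasible tuples form a closed set $\Dj$, and the capacity is
\begin{align}
\Cj=\Big(\min_{\bm\Delta\in\Dj}\Delta([S])\Big)^{-1}.
\end{align}
All schemes constructed below have zero error. Every result therefore also holds when zero error is required, as it is in \cite{YJ}.

\section{Results}
For nonnegative numbers ${\bf N}=(N_{t,s})_{t\in[T],s\in\cE(t)}$, let $N_t(B)=\sum_{s\in B\cap\cE(t)}N_{t,s}$ and $\overline N_s=\sum_{t:s\in\cE(t)}N_{t,s}$. Define
\begin{align}\label{eq:Psi}
\Psi_{\bm\Delta,{\bf N}}(B)=\sum_{s\in B}\big(\Delta_s+\min\{\Delta_s,\overline N_s\}\big)-\sum_{t\in[T]}\big(N_t(B)-N_t(B^c)\big)^+ .
\end{align}
In the coding scheme, Server $s$ receives $N_{t,s}$ qudits from source $t$ and sends $\Delta_s$ qudits, per computed symbol.

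\begin{theorem}[Joint processing]\label{thm:main}
Let
\begin{align}
\Dlp=\left\{\bm\Delta\in\mathbb{R}_+^S\ \middle|\
\begin{array}{l}
\text{there is }{\bf N}\ge0\text{ such that }\Psi_{\bm\Delta,{\bf N}}(B)\ge1\\
\text{for every }B\subset[S]\text{ that contains some }\cW(k)
\end{array}\right\}.
\end{align}
For every instance, $\Dlp\subset\Dj$. If $\sigma(\cE)\le2$, then $\Dj=\Dlp$.
\end{theorem}
\noindent The proof is in Sections \ref{sec:conv} and \ref{sec:ach}. As a function of $(\bm\Delta,{\bf N})$, the expression \eqref{eq:Psi} is a minimum of finitely many linear forms with integer coefficients. Hence $\Dlp$ is a rational polyhedron, and for $\sigma(\cE)\le2$ the capacity is found by a linear program. The next theorem shows that the hypothesis cannot be relaxed to $\sigma(\cE)\le3$, even with a different formula.

\begin{theorem}[Undecidability]\label{thm:undec}
Fix any finite field $\F_d$. No algorithm decides, given $(\cW,\cE)$, whether $\Cj=8/S$. This remains true for instances with $\sigma(\cE)=3$, $|\cE(t)|\le4$ for all $t$, and $|\cW(k)|=4$ for all $k$.
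\end{theorem}
\noindent The proof is in Section \ref{sec:undec}. In particular, no algorithm converts every such instance into a rational linear program whose value is the optimal download cost.

We now state three corollaries of Theorem \ref{thm:main}. Their proofs are in Appendix \ref{app:cor}.

\begin{corollary}[Disjoint cliques]\label{cor:disjoint}
If the cliques partition $[S]$, then $\bm\Delta\in\Dj$ if and only if
\begin{align}\label{eq:YJ}
\sum_{t\in[T]}\min\big\{\Delta(\cE(t)),\,2\Delta(\cE(t)\cap\cW(k))\big\}\ge1\qquad\text{for all }k\in[K].
\end{align}
\end{corollary}
\noindent Separate encoding for an arbitrary $\cE$ amounts to treating each pair $(t,s)$, $s\in\cE(t)$, as its own server with the data of Server $s$. The cliques are then disjoint, and \eqref{eq:YJ} is the region of \cite[Theorem 1]{YJ}, now with a converse for a larger class of schemes.

\begin{corollary}[Star]\label{cor:star}
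Suppose that $\cW(k_0)=\{s_0\}$ for some $k_0$, and that the cliques are the pairs $\{s_0,s\}$, $s\ne s_0$. Then $\Dj$ equals the fully-entangled region
\begin{align}\label{eq:full}
\big\{\bm\Delta\in\mathbb{R}_+^S\ \big|\ \Delta([S])\ge1,\ \Delta(\cW(k))\ge1/2\text{ for all }k\big\}.
\end{align}
\end{corollary}

\begin{corollary}[Symmetric]\label{cor:sym}
Let $S\ge2$ and $\alpha\in[S]$. If the sets $\cW(k)$ are all the $\alpha$-subsets of $[S]$ and the cliques are all the pairs, then
\begin{align}
\Cj=\frac{\alpha(2S-\alpha-1)}{S(S-1)},
\end{align}
which is also the capacity with separate processing.
\end{corollary}
\noindent For $S=4$ and $\alpha=2$ this is $5/6$, whereas one $4$-party source gives capacity $1$.

\section{Examples}
The examples use the following description of coding schemes, which is proved in Section \ref{sec:forms}.

\begin{lemma}[Schemes from alternating forms]\label{lem:forms}
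Let $\F_q$ be an extension of $\F_d$. Let $\Omega_{t,s}\in\F_q^{n\times n}$, for $t\in[T]$ and $s\in\cE(t)$, be alternating matrices. Let $U_s\subset\F_q^n$ be a subspace containing the columns of every $\Omega_{t,s}$. Suppose that
\begin{align}
\sum_{s\in\cE(t)}\Omega_{t,s}=0\ \text{ for all }t,\qquad\sum_{s\in\cW(k)}U_s=\F_q^n\ \text{ for all }k.
\end{align}
Put $\Omega_s=\sum_t\Omega_{t,s}$. Then a zero-error scheme has costs $\Delta_s=\big(\dim U_s-\tfrac12\rk\Omega_s\big)/n$.
\end{lemma}
\noindent For a matrix ${\bf E}$ with an even number of columns, write $\Omega({\bf E})={\bf E}{\bf J}{\bf E}^T$. In both examples $n=4$, and ${\bf X},{\bf Y}$ are the two $4\times2$ halves of the identity matrix.

\subsection{Example: Joint Processing Increases the Capacity}\label{sec:ex1}
In the running example of \cite{YJ}, four servers store $({\sf A},{\sf B})$, $({\sf A},{\sf C})$, $({\sf B},{\sf C})$ and ${\sf D}$. One $4$-party source gives capacity $4/5$. With separate processing, even a source for every three servers gives only $3/4$ \cite[Table 1]{YJ}.

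Take just the cliques $\cE(t)=\{t,4\}$, $t\in[3]$. Let $U_1,U_2,U_3$ be the column spaces of ${\bf X},{\bf Y},{\bf X}+{\bf Y}$, and let $U_4=\F_d^4$. Set
\begin{align}
\Omega_{1,1}=\Omega({\bf X}),\quad\Omega_{2,2}=\Omega({\bf Y}),\quad\Omega_{3,3}=-\Omega({\bf X}+{\bf Y}),\quad\Omega_{t,4}=-\Omega_{t,t}.
\end{align}
Then $\Omega_4={\bf X}{\bf J}{\bf Y}^T+{\bf Y}{\bf J}{\bf X}^T$ has rank $4$. Lemma \ref{lem:forms} gives $\bm\Delta=(1/4,1/4,1/4,1/2)$, so $\Cj=4/5$. Server 4 combines its halves of three Bell pairs and sends only two qudits.

\subsection{Example: Three Shared Servers}
There are five servers $z_1,z_2,z_3,x_1,x_2$. With $Z=\{z_1,z_2,z_3\}$, the cliques are $\cE(t)=Z\cup\{x_t\}$, $t\in[2]$. One stream is stored at each pair of servers other than $\{x_1,x_2\}$. For any two matrices ${\bf X},{\bf Y}$ of the same size and any scalar $\lambda$,
\begin{align}\label{eq:four}
(\lambda-1)\Omega({\bf X})+(\lambda-\lambda^2)\Omega({\bf Y})-\lambda\Omega({\bf X}+{\bf Y})+\Omega({\bf X}+\lambda{\bf Y})=0.
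\end{align}
Choose $q\ge3$, $\lambda\notin\{0,1\}$ and $\mu\notin\{0,-1\}$. In the first clique, assign the four terms of \eqref{eq:four} to $z_1,z_2,z_3,x_1$. In the second, assign $\mu$ times these terms to $z_1,z_2,z_3,x_2$. Each $\Omega_s$ has rank $2$. With $U_s$ its column space, Lemma \ref{lem:forms} gives $\Delta_s=1/4$ for all $s$.

This tuple is not in $\Dlp$. Indeed, the constraint for $B=\{x_t,z_i\}$ forces $N_{t,x_t}\ge1/4$ and $N_{t,x_t}+2N_{t,z_i}\le N_t(Z)$. Summing over $i$ gives $N_t(Z)\ge3N_{t,x_t}$, and therefore $\Psi_{\bm\Delta,{\bf N}}(Z)\le3/2-1/2-1/2<1$. Cliques of this type are the building blocks for Theorem \ref{thm:undec}.

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:conv}
\subsection{Prerequisite: Entropy Inequalities}
We use strong subadditivity, data processing, the bound $|H(A|B)|\le\log|A|$, and weak monotonicity, $H(A|B)+H(A|C)\ge0$ \cite{Wilde}. We also use the fact that if $Z$ is independent of $XY$, then
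\begin{align}\label{eq:indep}
I(Q;X|YZ)=I(QZ;X|Y)\ge I(Q;X|Y).
\end{align}
Fix a scheme with error probability at most $\epsilon\le1/2$. Let $\eta=\epsilon+h_2(\epsilon)$, where $h_2$ is the binary entropy. Put $m_s=\log|Q_s|$ and
\begin{align}\label{eq:f}
f(B)=m(B)-H(Q_B|Q_{B^c},\W).
\end{align}

\begin{lemma}[Cut bound]\label{lem:cut}
For any $\cE$, the function $f$ is nondecreasing and submodular, with $f(\emptyset)=0$ and $f(\{s\})\le2m_s$. For $B\subset[S]$ and $\cK\subset[K]$,
\begin{align}\label{eq:cut}
H\Big(\sum_{k\in\cK}\W_k\ \Big|\ Q_{B^c},\W_{[K]\setminus\cK}\Big)\le f(B)+\eta L.
\end{align}
In particular, $f(B)\ge(1-\eta)L$ if $B$ contains some $\cW(k)$.
\end{lemma}
\begin{proof}
We have $f(B)=m(B)+H(Q_{B^c}|\W)-H(Q_{[S]}|\W)$, which is submodular. For $s\notin B$,
\begin{align}\label{eq:incr}
f(B\cup\{s\})-f(B)=m_s-H(Q_s|Q_{B^c\setminus\{s\}},\W)\in[0,2m_s].
\end{align}
Let $F=\sum_{k\in\cK}\W_k$ and $\W'=\W_{[K]\setminus\cK}$. Fano's inequality gives $H(F|Q_{[S]},\W')\le\eta L$. Also,
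\begin{align}
I(F;Q_B|Q_{B^c},\W')\le H(Q_B|Q_{B^c},\W')-H(Q_B|Q_{B^c},\W)\le f(B).
\end{align}
Adding the two bounds proves \eqref{eq:cut}. If $B\supset\cW(k)$ and $\cK=\{k\}$, then $\W_k$ is independent of $(Q_{B^c},\W')$, so the left side of \eqref{eq:cut} is $L$.
\end{proof}

\subsection{Proof of Converse}
\begin{lemma}[Network entropy bound]\label{lem:network}
Suppose that $\sigma(\cE)\le2$, and fix the value of the data. There is ${\bf N}\ge0$ such that the state of $Q_{[S]}$ satisfies, for every $B\subset[S]$,
\begin{align}\label{eq:network}
m(B)+H(Q_B|Q_{B^c})\ge\sum_{s\in B}(m_s-\overline N_s)^++\sum_t\big(N_t(B)-N_t(B^c)\big)^+.
\end{align}
\end{lemma}
\begin{proof}
A source that feeds a single server can be absorbed into that server's channel, with its $N_{t,s}$ set to zero. So assume that each clique has at least two servers. In each clique choose two servers, its \emph{ends}, that include all of its shared servers. Let $P_t$ be the set of remaining servers of $\cE(t)$, which belong to no other clique. Let $D_t=Q_{P_t}$, and let $\cJ=[S]\setminus\bigcup_tP_t$. A server of $\cJ$ is an end of every clique that contains it.

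Apply the channels of the servers in $\bigcup_tP_t$ first. The systems $D_tA_{t,s}A_{t,s'}$, where $s,s'$ are the ends of clique $t$, are independent across $t$. Below, an entropy that involves $Q_s$ is evaluated after the channel of Server $s$, and one that involves $A_{t,s}$ before it.

\medskip\noindent{\bf Step 1: Weights at one server.} Fix $s\in\cJ$. In this step $t$ ranges over the cliques that contain $s$. Let $A'_t$ be the system that source $t$ gives to the other end. Put $R_t=D_tA'_t$ and $R=(R_t)_t$, and define
\begin{align}
b_{t,s}=I(Q_s;A'_t|D_tR_{<t})\ge0,\qquad\nu_s=m_s+H(Q_s|R)\ge0.
\end{align}
The system $Q_sR_{<t}$ is produced from $A_{t,s}$ and from systems independent of source $t$. Thus $I(Q_s;D_t|R_{<t})=I(Q_sR_{<t};D_t)\le I(A_{t,s};D_t)$. The chain rule and the inequality $H(Q_s)\ge-H(Q_s|R)$ give
\begin{align}\label{eq:demand}
\sum_t\big(b_{t,s}+I(A_{t,s};D_t)\big)\ge I(Q_s;R)\ge-2H(Q_s|R)=2(m_s-\nu_s).
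\end{align}
Moreover, for any set $\mathcal{F}$ of cliques containing $s$,
\begin{align}\label{eq:local}
m_s+H\big(Q_s\,\big|\,(D_t)_t,(A'_t)_{t\notin\mathcal{F}}\big)\ge\nu_s+\sum_{t\in\mathcal{F}}b_{t,s}.
\end{align}
To see this, note that the left side equals $\nu_s+I(Q_s;(A'_t)_{t\in\mathcal{F}}\,|\,(D_t)_t,(A'_t)_{t\notin\mathcal{F}})$, and expand the mutual information in increasing order of $t$. The term for $t$ is conditioned on $D_tR_{<t}$ and on parts of $R_{>t}$. By \eqref{eq:indep} it is at least $b_{t,s}$.

\medskip\noindent{\bf Step 2: Ordering the servers.} Given a linear order on $\cJ$, let $\beta_t=b_{t,s}$, where $s$ is the earlier end of clique $t$. Choose an order that maximizes $\sum_t\beta_t$. This is a weighted median order, as in \cite{HT}. Moving a server $s$ to the front replaces $\beta_t$ by $b_{t,s}$ for the cliques that contain $s$, and changes no other $\beta_t$. By maximality,
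\begin{align}\label{eq:median}
\sum_{t:s\in\cE(t)}\beta_t\ge\sum_{t:s\in\cE(t)}b_{t,s}\qquad\text{for all }s\in\cJ.
\end{align}

\medskip\noindent{\bf Step 3: The choice of ${\bf N}$.} Let $s,s'$ be the ends of clique $t$. Weak monotonicity gives $I(A_{t,s};D_t)+I(A_{t,s'};D_t)\le2H(D_t)$. We can therefore choose
\begin{align}
a_{t,s}\ge\tfrac12I(A_{t,s};D_t),\qquad a_{t,s'}\ge\tfrac12I(A_{t,s'};D_t),\qquad a_{t,s}+a_{t,s'}=H(D_t).
\end{align}
Set $N_{t,s}=a_{t,s}+\beta_t/2$ at each end, and $N_{t,x}=m_x$ for $x\in P_t$. By \eqref{eq:demand} and \eqref{eq:median},
\begin{align}\label{eq:cover}
(m_s-\overline N_s)^+\le\nu_s\ \text{ for }s\in\cJ,\qquad(m_s-\overline N_s)^+=0\ \text{ for }s\notin\cJ.
\end{align}

\medskip\noindent{\bf Step 4: The chain rule.} Fix $B$. Expand $H(Q_B|Q_{B^c})$ by taking $B\setminus\cJ$ first, and then the servers of $B\cap\cJ$ in the chosen order.

In the term for $s\in B\cap\cJ$, let $\mathcal{F}$ consist of the cliques containing $s$ whose other end is in $B$ and is later than $s$. The conditioning systems can be produced from those in \eqref{eq:local} and from sources that do not feed $s$. By data processing, this term plus $m_s$ is at least $\nu_s+\sum_{t\in\mathcal{F}}\beta_t$.

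In the first term, let $A_t^{\rm out}$ consist of the systems $A_{t,s}$ of the ends of clique $t$ that lie in $B^c$. Replacing the outputs of $B^c\cap\cJ$ by their inputs cannot increase the conditional entropy, and the result splits over $t$. Altogether,
\begin{align}\label{eq:chain}
m(B)+H(Q_B|Q_{B^c})&\ge\sum_{s\in B\cap\cJ}\nu_s+\sum_tG_t,\\
G_t&=m(P_t\cap B)+H\big(Q_{P_t\cap B}\,\big|\,Q_{P_t\setminus B}A_t^{\rm out}\big)+\beta_t\,(e_t-1)^+,
\end{align}
where $e_t\in\{0,1,2\}$ is the number of ends of clique $t$ in $B$. Clearly $G_t\ge0$.

Let $a^{\rm in}$ and $a^{\rm out}$ be the sums of $a_{t,s}$ over the ends in $B$ and in $B^c$. For each value of $e_t$ we have $I(D_t;A_t^{\rm out})\le2a^{\rm out}$. Hence
\begin{align}
H\big(Q_{P_t\cap B}\,\big|\,Q_{P_t\setminus B}A_t^{\rm out}\big)
&=H(D_t)-I(D_t;A_t^{\rm out})-H(Q_{P_t\setminus B}|A_t^{\rm out})\notag\\
&\ge a^{\rm in}-a^{\rm out}-m(P_t\setminus B).
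\end{align}
On the other hand,
\begin{align}
N_t(B)-N_t(B^c)=m(P_t\cap B)-m(P_t\setminus B)+a^{\rm in}-a^{\rm out}+\beta_t(e_t-1).
\end{align}
Thus $G_t\ge(N_t(B)-N_t(B^c))^+$. Together with \eqref{eq:cover} and \eqref{eq:chain}, this proves \eqref{eq:network}.
\end{proof}

Subtracting \eqref{eq:network} from $2m(B)$ gives $m(B)-H(Q_B|Q_{B^c})\le\Psi_{{\bf m},{\bf N}}(B)$ for each value of the data. Average over the data, and let ${\bf N}$ now denote the average of the tuples supplied by Lemma \ref{lem:network}. Concavity of $\Psi$ and Lemma \ref{lem:cut} give
\begin{align}
\Psi_{{\bf m},{\bf N}}(B)\ge f(B)\ge(1-\eta)L\qquad\text{whenever }B\supset\cW(k)\text{ for some }k.
\end{align}
For small $\epsilon$, homogeneity yields ${\bf m}/((1-\eta)L)\in\Dlp$. The set $\Dlp$ is closed and is preserved by increasing coordinates. Letting $\epsilon\to0$ proves $\Dj\subset\Dlp$.

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}
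\subsection{Prerequisite: Proof of Lemma \ref{lem:forms}}\label{sec:forms}
We recall the stabilizer formalism behind the $N$-sum box \cite{SH,Nsum}. On $r$ systems of dimension $q$ there are Pauli operators ${\sf P}(v)$, $v\in\F_q^{2r}$. The product ${\sf P}(v){\sf P}(v')$ is a phase times ${\sf P}(v+v')$, and it equals $\chi(v^T{\bf J}v'){\sf P}(v'){\sf P}(v)$ for a fixed nontrivial additive character $\chi$. Every symplectic linear map of $\F_q^{2r}$ is implemented on these operators, up to phases, by a unitary. Suppose that a subspace has dimension $u$ and the symplectic form has rank $2c$ on it. By completing a symplectic basis, we can map it into the coordinates of the first $u-c$ systems.

Factor $\Omega_{t,s}={\bf G}_{t,s}{\bf J}{\bf G}_{t,s}^T$, where the columns of ${\bf G}_{t,s}$ are a basis of the column space of $\Omega_{t,s}$. Since $\sum_s\Omega_{t,s}=0$, the operators $\bigotimes_{s\in\cE(t)}{\sf P}({\bf G}_{t,s}^T\xi)$, $\xi\in\F_q^n$, commute. Source $t$ prepares a joint eigenvector. Let ${\bf G}_{0,s}$ have a basis of $U_s$ as its odd columns and zeros as its even columns. Then ${\bf G}_{0,s}{\bf J}{\bf G}_{0,s}^T=0$, and Server $s$ locally prepares a joint eigenvector of the operators ${\sf P}({\bf G}_{0,s}^T\xi)$.

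Let ${\bf G}_s$ be the concatenation of ${\bf G}_{0,s}$ and all ${\bf G}_{t,s}$. Its column space is $U_s$, and ${\bf G}_s{\bf J}{\bf G}_s^T=\Omega_s$. The initial state is an eigenvector, with known eigenvalues, of the commuting operators
\begin{align}
{\sf O}(\xi)=\bigotimes_{s}{\sf P}({\bf G}_s^T\xi),\qquad\xi\in\F_q^n.
\end{align}
If Server $s$ applies ${\sf P}(y_s)$, the eigenvalue of ${\sf O}(\xi)$ is multiplied by $\chi(\xi^Tv_s)$, where $v_s={\bf G}_s{\bf J}y_s$. Every $v_s\in U_s$ arises in this way.

Take $L=n\log q$ and identify $\F_d^L$ with $\F_q^n$ linearly. By a rule fixed in advance, write $\W_k=\sum_{s\in\cW(k)}v_{k,s}$ with $v_{k,s}\in U_s$. Server $s$ uses $v_s=\sum_{k:s\in\cW(k)}v_{k,s}$. The eigenvalues of the ${\sf O}(\xi)$ then determine $\sum_sv_s=\sum_k\W_k$.

Finally, the subspace $\{{\bf G}_s^T\xi\}$ has dimension $\dim U_s$, and the symplectic form has rank $\rk\Omega_s$ on it. A fixed local unitary therefore moves all ${\sf P}({\bf G}_s^T\xi)$ onto $\dim U_s-\frac12\rk\Omega_s$ systems. The server sends these and discards the others. Alice can still measure every transformed ${\sf O}(\xi)$.\hfill$\square$

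\subsection{Proof of Achievability}
We use two known results.

\begin{lemma}[Half-MDS boxes {\cite[Lemma 4]{YJ}}]\label{lem:half}
If $q\ge N$, there is ${\bf M}\in\F_q^{N\times2N}$ with ${\bf M}{\bf J}{\bf M}^T=0$ such that any $r$ of the column pairs $(2i-1,2i)$ together have rank $\min\{2r,N\}$.
\end{lemma}

\begin{lemma}[Rado's theorem, defect form \cite{Rado}]\label{lem:rado}
For subspaces $V_1,\dots,V_r$ of a vector space, the largest dimension spanned by vectors $v_i\in V_i$ is $\min_{I\subset[r]}\big(\dim\sum_{i\in I}V_i+r-|I|\big)$.
\end{lemma}

The pairs $(\bm\Delta,{\bf N})$ that satisfy the constraints of $\Dlp$ form a rational polyhedron, and $\Dj$ is closed. It thus suffices to treat rational pairs. After scaling, we have integers $n\ge1$, $m_s=n\Delta_s$ and $N_{t,s}$ such that $\Psi_{{\bf m},{\bf N}}(B)\ge n$ whenever $B$ contains some $\cW(k)$.

Take a half-MDS box of size $N_t([S])$ for each clique, and give $N_{t,s}$ of its column pairs to Server $s$. Also give Server $s$ an entire local box of size $(m_s-\overline N_s)^+$. Place all boxes on the diagonal of one block matrix, whose columns lie in a space $V$. Let ${\bf M}_s$ consist of the columns given to Server $s$. It has $2m_s+\kappa_s$ columns, where $\kappa_s=2(\overline N_s-m_s)^+$. Let $V_B$ be the span of the columns of ${\bf M}_s$, $s\in B$. By Lemma \ref{lem:half},
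\begin{align}\label{eq:dimV}
\dim V_B=\sum_{s\in B}(m_s-\overline N_s)^++\sum_t\min\{2N_t(B),N_t([S])\}=\Psi_{{\bf m},{\bf N}}(B)+\kappa(B).
\end{align}

We next choose what to discard. Let ${\bf F}_s$ be a $(2m_s+\kappa_s)\times\kappa_s$ matrix, and let $Z\subset V$ be spanned by the columns of all ${\bf M}_s{\bf F}_s$. Fix $k$. Apply Lemma \ref{lem:rado} in $V/V_{\cW(k)}$, with $\kappa_s$ copies of the image of $V_{\{s\}}$ for each $s\notin\cW(k)$. By \eqref{eq:dimV}, some choice of the ${\bf F}_s$ satisfies
\begin{align}\label{eq:rado}
\dim(V_{\cW(k)}+Z)\ge\min_{B\supset\cW(k)}\big(\dim V_B+\kappa(B^c)\big)\ge n+\kappa([S]).
\end{align}
So \eqref{eq:rado} is implied by the nonvanishing of a nonzero polynomial in the entries of the ${\bf F}_s$. Since $\kappa_s$ is even, $\det({\bf F}_s^T{\bf J}{\bf F}_s)$ is also a nonzero polynomial. Over a large enough extension field, one choice makes all these polynomials nonzero, for all $k$ and $s$.

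As $\dim Z\le\kappa([S])$, the image of each $V_{\cW(k)}$ in $V/Z$ has dimension at least $n$. The same polynomial argument gives a linear map $\Phi:V\to\F_q^n$ that vanishes on $Z$ and maps every $V_{\cW(k)}$ onto $\F_q^n$.

Let $U_s$ be the column space of $\Phi{\bf M}_s$. Let $\Omega_{t,s}=\Omega(\Phi{\bf M}_{t,s})$, where ${\bf M}_{t,s}$ consists of the columns of ${\bf M}_s$ from box $t$. These satisfy the hypotheses of Lemma \ref{lem:forms}. The local box contributes the zero form, so $\Omega_s=\Omega(\Phi{\bf M}_s)$. The rows of $\Phi{\bf M}_s$ lie in $\{v:v{\bf F}_s=0\}$, which is a nondegenerate symplectic space of dimension $2m_s$. On a $u$-dimensional subspace of it, the form has rank at least $2u-2m_s$. Therefore $\dim U_s-\frac12\rk\Omega_s\le m_s$, and $\bm\Delta\in\Dj$.

\section{Proof of Theorem \ref{thm:undec}}\label{sec:undec}
\subsection{Prerequisite: The Word Problem}
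A group $\Gamma$ is \emph{sofic} if for every finite subset and every $\epsilon>0$ there are a finite set and permutations $\pi(g)$ of it with the following properties. For $g,g',gg'$ in the subset, $\pi(g)\pi(g')$ and $\pi(gg')$ differ on at most an $\epsilon$ fraction of the points. Also $\pi(1)$ is the identity, and for $g\ne1$ in the subset, $\pi(g)$ fixes at most an $\epsilon$ fraction of the points.

\begin{lemma}[\cite{BGS}; see {\cite[Section 2]{KY}}]\label{lem:group}
There is a finitely presented, torsion-free, sofic group $\Gamma$ whose word problem is undecidable.
\end{lemma}

Fix this group. From a word $w$ we will compute an instance such that
\begin{align}\label{eq:goal}
\Cj=8/S\quad\Longleftrightarrow\quad w\ne1\text{ in }\Gamma.
\end{align}
This proves the theorem.

\subsection{Construction of the Instance}
Introduce symbols for the identity, the generators, their inverses, and all prefixes of $w$ and of the relators. This gives a presentation of $\Gamma$ with a finite set $\mathcal{G}$ of symbols, containing distinct symbols $1$ and $w$, and a finite set $\mathcal{R}$ of relations of the form $gg'=g''$. Include $g1=g$ and $1g=g$ for every $g\in\mathcal{G}$.

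\medskip\noindent{\bf The configuration:} The \emph{points} are $e_1,e_2,e_3,e_4,y$, and $g_{ij}$ for $g\in\mathcal{G}$ and $ij\in\{12,23,13\}$. The \emph{triples} are
\begin{align}
\{e_i,e_j,g_{ij}\},\qquad\{e_1,e_4,y\},\qquad\{g_{12},g'_{23},g''_{13}\}\ \text{ for each relation }gg'=g''.
\end{align}
The \emph{bases} are $\{e_1,e_2,e_3,e_4\}$, the sets obtained from it by replacing $e_i$ or $e_j$ with some $g_{ij}$, the sets obtained by replacing $e_1$ or $e_4$ with $y$, and $\{1_{12},w_{12},e_3,e_4\}$. The network will force triples to be collinear and bases to be independent.

\medskip\noindent{\bf The servers and cliques:} There are four kinds of servers.
\begin{enumerate}
\item Each point $p$ is a server, called a \emph{hub}.
\item For each basis there are three \emph{main streams}. A main stream $k$ with basis $B_k$ has four new servers $\ell_{k,p}$, $p\in B_k$, called \emph{leaves}. These form $\cW(k)$, and each $\{\ell_{k,p},p\}$ is a clique.
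\item For each triple $\tau$ there is a \emph{checker} $x_\tau$, and $\tau\cup\{x_\tau\}$ is a clique.
\item Let $n_0$ be the total number of hubs and checkers. There are four classes of $2n_0$ \emph{padding} servers each. Each class is partitioned into cliques of size two.
\end{enumerate}

\noindent{\bf The auxiliary streams:} Let $I$ be the empty set, a single hub or checker, or a pair $\{x_\tau,p\}$ with $p\in\tau$. For every such $I$ and every choice of $4-|I|$ padding servers from distinct classes, one stream is stored at $I$ and those padding servers.

Only hubs are shared, so the instance has the form stated in Theorem \ref{thm:undec}. A leaf stores only its own main stream.

\subsection{Proof of Converse}
Assume that $\Cj=8/S$. We show that $w\ne1$. Take $\bm\Delta\in\Dj$ with $\Delta([S])=S/8$.

\medskip\noindent{\bf Step 1: The cut bounds are tight.} By Lemma \ref{lem:cut}, $\Delta(\cW(k))\ge1/2$ for all $k$. Thus the leaves of each main stream have average cost at least $1/8$. Let $\mu_i$ be the least cost in padding class $i$, and let $\theta=\sum_i\mu_i-1/2\ge0$. Every hub and checker has cost at least $\max_i\mu_i-\theta$. The $9n_0$ servers other than leaves therefore have total cost at least
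\begin{align}
2n_0(1/2+\theta)+n_0\big(\max_i\mu_i-\theta\big)=9n_0/8+n_0\theta+n_0\big(\max_i\mu_i-1/8\big).
\end{align}
The last two terms are nonnegative. Since $\Delta([S])=S/8$, all these bounds hold with equality. Thus $\Delta_s=1/8$ for every server other than a leaf, and $\Delta(\cW(k))=1/2$ for all $k$.

Take a sequence of schemes for $\bm\Delta$ with $\epsilon_j\to0$ and batch sizes $L_j$. All limits in $j$ are taken along a fixed nonprincipal ultrafilter, so every bounded sequence has a limit. With $f_j$ as in \eqref{eq:f}, define
\begin{align}
r(B)=\lim_j4f_j(B)/L_j,\qquad r(x|B)=r(B\cup\{x\})-r(B).
\end{align}
By Lemma \ref{lem:cut}, $r$ is nondecreasing and submodular, $r(\{s\})\le8\Delta_s$, and $r(\cW(k))\ge4=8\Delta(\cW(k))$. Subadditivity then gives
\begin{align}\label{eq:tight}
r(B)=8\Delta(B)\qquad\text{whenever }B\subset\cW(k)\text{ for some }k.
\end{align}

\medskip\noindent{\bf Step 2: Constraints from the sources.} Suppose that Server $x$ lies only in the clique $\cE(t)$, and that $B,B'$ partition $\cE(t)\setminus\{x\}$. Given the data, the outputs outside $B\cup\{x\}$ are produced from $(A_{t,s})_{s\in B'}$ and from other sources. By \eqref{eq:incr} and data processing,
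\begin{align}
f_j(B\cup\{x\})-f_j(B)\le m_x-H\big(Q_x\,\big|\,(A_{t,s})_{s\in B'},\W\big).
\end{align}
Exchange $B$ and $B'$, add, and use weak monotonicity. The result is
\begin{align}\label{eq:mono}
r(x|B)+r(x|B')\le8\Delta_x.
\end{align}
For a leaf $\ell=\ell_{k,p}$, take $B=\{p\}$ and $B'=\emptyset$. By \eqref{eq:tight},
\begin{align}\label{eq:leaf}
r(\ell|\{p\})=0,\qquad\text{and hence}\qquad8\Delta_\ell=r(\{\ell\})\le r(\{p\})=1.
\end{align}
For a triple $\tau=\{a,b,c\}$ with checker $x$, \eqref{eq:tight} gives $r(x|\{p\})=1$ for $p\in\tau$. So \eqref{eq:mono} gives $r(x|\{a,b\})=r(x|\{a,c\})=0$. By submodularity,
\begin{align}\label{eq:triple}
r(\tau)\le r(\{a,b,x\})+r(\{a,c,x\})-r(\{a,x\})\le2+2-2=2.
\end{align}

\medskip\noindent{\bf Step 3: A modular lattice.} A \emph{variable} $\alpha=(X,M)$ is a sequence of classical-quantum states $(X_j,M_j)$, where $X_j\in\F_d^{L_j}$ and $M_j$ is finite-dimensional side information. For $\alpha=(X,M)$ and $\beta=(Y,M')$, define $\alpha\pm\beta=(X\pm Y,MM')$ using independent copies, even if $\alpha=\beta$. Put
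\begin{align}
h(\alpha)=\lim_j4H(X_j|M_j)/L_j,\qquad\delta(\gamma|\alpha)=h(\alpha+\gamma)-h(\alpha).
\end{align}
Write $\gamma\preceq\alpha$ if $\delta(\gamma|\alpha)=0$. For uniform vectors in subspaces, without side information, this is inclusion of the subspaces up to dimension $o(L_j)$. In general, for $\gamma=(Z,M'')$,
\begin{align}\label{eq:deltaI}
\delta(\gamma|\alpha)=\lim_j4I(Z;X+Z,M|M'')/L_j.
\end{align}
By data processing, $\delta(\gamma|\alpha)$ does not increase if side information is removed from $\alpha$, and
\begin{align}\label{eq:KV}
0\le\delta(\gamma|\alpha+\beta)\le\delta(\gamma|\alpha),\qquad\text{so that}\qquad\delta(\gamma+\gamma'|\alpha)\le\delta(\gamma|\alpha)+\delta(\gamma'|\alpha).
\end{align}

\begin{lemma}[Lattice of variables]\label{lem:lattice}
The relation $\preceq$ is transitive. Consider the variables with $\alpha\preceq\alpha$, and identify $\alpha$ and $\beta$ when $\alpha\preceq\beta\preceq\alpha$. They form a modular lattice $\cL$, with join $\alpha\vee\beta=\alpha+\beta$ and a least element $0$. On $\cL$ the function $h$ is strictly increasing, $h(0)=0$, and $h(\alpha\vee\beta)+h(\alpha\wedge\beta)=h(\alpha)+h(\beta)$.
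\end{lemma}
\noindent The proof is in Appendix \ref{app:lattice}.

\medskip\noindent{\bf Step 4: The hubs define elements of $\cL$.} For a main stream $k$ and $p\in B_k$, let $M_{k,p}$ consist of the output of the leaf $\ell_{k,p}$ and the hub's share of that leaf's source, before the hub acts. Given $\W_k$, the four systems $M_{k,p}$ are independent. The tuples $(\W_k,(M_{k,p})_p)$ are independent across main streams. For $I\subset B_k$, define the variable $\alpha_k(I)=(\W_k,(M_{k,p})_{p\in I})$. Then
\begin{align}\label{eq:alpha}
h(\alpha_k(I))\ge4-|I|,\qquad h(\alpha_k(B_k))=0.
\end{align}
For the first relation, the hubs' shares are independent of $\W_k$, and the output of a leaf $\ell$ adds at most $2m_\ell$ to the mutual information. Now use \eqref{eq:leaf}. For the second, $Q_{[S]}$ and the other streams can be produced from $(M_{k,p})_{p\in B_k}$ and independent systems. Now use \eqref{eq:cut} with $B=\emptyset$.

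Let $u_{k,p}=\alpha_k(B_k\setminus\{p\})$. For distinct main streams $k_1,\dots,k_n$ and any $p_i\in B_{k_i}$, we claim that
\begin{align}\label{eq:splice}
h(u_{k_1,p_1}+\dots+u_{k_n,p_n})\le r(\{p_1,\dots,p_n\}).
\end{align}
Let $B$ consist of the hubs $p_i$ and the leaves $\ell_{k_i,p_i}$, and let $\cK=\{k_1,\dots,k_n\}$. The source of $\ell_{k_i,p_i}$ feeds only servers in $B$, and only leaves store main streams. So $(Q_{B^c},\W_{[K]\setminus\cK})$ can be produced from the systems $M_{k_i,p}$, $p\ne p_i$, and independent systems. By data processing and \eqref{eq:cut}, the left side of \eqref{eq:splice} is at most $r(B)$. By \eqref{eq:leaf} and submodularity, $r(B)=r(\{p_1,\dots,p_n\})$. This proves the claim.

If $k\ne k'$ and $p\in B_k\cap B_{k'}$, then $h(u_{k,p}+u_{k',p})\le1$, while each summand has $h\ge1$. Hence both have $h=1$, and $u_{k,p}\preceq u_{k',p}\preceq u_{k,p}$. Every point lies in a basis, and every basis has three main streams. So the variables $u_{k,p}$ define a single element $u_p\in\cL$. Choosing distinct streams for the three points of a triple, \eqref{eq:triple} and \eqref{eq:splice} give
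\begin{align}\label{eq:collinear}
h(u_p)=1\ \text{ for every point }p,\qquad h\Big(\bigvee_{p\in\tau}u_p\Big)\le2\ \text{ for every triple }\tau.
\end{align}

\medskip\noindent{\bf Step 5: Bases are independent in $\cL$.} Fix a main stream $k$, and let $\beta_p=\alpha_k(\{p\})$ for $p\in B_k$. For any variable $\gamma=(Z,M'')$,
\begin{align}\label{eq:product}
\delta(\gamma|\alpha_k(B_k))\le\sum_{p\in B_k}\delta(\gamma|\beta_p).
\end{align}
Indeed, $X'=\W_k+Z$ is independent of $(Z,M'')$ because $\W_k$ is uniform. The mutual information in \eqref{eq:deltaI} for $\alpha_k(I)$ is therefore
\begin{align}
H\big((M_{k,p})_{p\in I}\,\big|\,X',M''\big)-H\big((M_{k,p})_{p\in I}\,\big|\,Z,X',M''\big).
\end{align}
The first term is subadditive in $I$. The second is additive, by conditional independence given $\W_k=X'-Z$.

For distinct $p,p'\in B_k$, the variable $\beta_{p'}$ is $u_{k,p}$ with some side information removed. So $\delta(u_p|\beta_{p'})\le\delta(u_p|u_{k,p})=0$. By \eqref{eq:alpha}, $\delta(u_p|\alpha_k(B_k))\ge h(u_p)=1$, and \eqref{eq:product} gives $\delta(u_p|\beta_p)\ge1$. Let $v$ be a join of some of the $u_{p'}$, $p'\in B_k\setminus\{p\}$. By \eqref{eq:KV}, $\delta(v|\beta_p)=0$ and
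\begin{align}
\delta(u_p|v)\ge h(\beta_p+v+u_p)-h(\beta_p+v)\ge h(\beta_p+u_p)-h(\beta_p)\ge1.
\end{align}
Adding the points of $B_k$ one at a time, we obtain
\begin{align}\label{eq:basis}
h\Big(\bigvee_{p\in I}u_p\Big)=|I|\qquad\text{for every subset }I\text{ of a basis}.
\end{align}

\medskip\noindent{\bf Step 6: Recovering the group.} From now on write $p$ for $u_p$. For $i\in[3]$, let $\cL_i$ be the interval $[0,e_i\vee e_4]$ of $\cL$. Let $a=g_{ij}$. By \eqref{eq:collinear} and \eqref{eq:basis}, any two of $a,e_i,e_j$ have the same join, and $a$ has zero meet with $e_i\vee e_4$ and with $e_j\vee e_4$. By modularity, $x\mapsto x\vee a$ maps both $\cL_i$ and $\cL_j$ bijectively onto $[a,e_i\vee e_j\vee e_4]$. We obtain a bijection $\phi^{ij}_g:\cL_i\to\cL_j$, which preserves $h$ and satisfies
\begin{align}\label{eq:persp}
\phi^{ij}_g(x)\vee g_{ij}=x\vee g_{ij}.
\end{align}

For a relation $gg'=g''$, let $z=g_{12}\vee g'_{23}\vee g''_{13}$. Then $h(z)\le2$. The element $z\vee e_3\vee e_4$ lies above all four $e_i$, so $z\wedge(e_3\vee e_4)=0$. Thus $x\mapsto x\vee z$ is injective on $\cL_3$. By \eqref{eq:persp}, both $\phi^{23}_{g'}\phi^{12}_g(x)$ and $\phi^{13}_{g''}(x)$ have join $x\vee z$ with $z$. Therefore
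\begin{align}\label{eq:cocycle}
\phi^{13}_{g''}=\phi^{23}_{g'}\,\phi^{12}_g.
\end{align}
Let $\psi_g=(\phi_1^{12})^{-1}\phi_g^{12}$, a permutation of $\cL_1$. The relations $g1=g$ and $1g=g$ give $\phi_g^{13}=\phi_1^{23}\phi_g^{12}=\phi_g^{23}\phi_1^{12}$. Substituting these in \eqref{eq:cocycle} yields $\psi_{g''}=\psi_{g'}\psi_g$. Hence $g\mapsto\psi_g^{-1}$ extends to a homomorphism of $\Gamma$.

Suppose that $w=1$ in $\Gamma$. Then $\phi_w^{12}=\phi_1^{12}$. The triple $\{e_1,e_4,y\}$ shows that $y\in\cL_1$. Let $y'\in\cL_2$ be its image under this common map. Since $y\wedge(e_2\vee e_4)=0$, we have $h(y\vee y')=2$. By \eqref{eq:persp}, $y\vee y'$ lies below both $y\vee1_{12}$ and $y\vee w_{12}$, which have $h\le2$. So all three are equal. This element lies above $1_{12}\vee w_{12}$, which has $h=2$ by \eqref{eq:basis}, and hence equals it. Thus $y\preceq1_{12}\vee w_{12}\preceq e_1\vee e_2$. This contradicts \eqref{eq:basis} for $\{e_1,e_2,y\}$. We conclude that $w\ne1$.

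\subsection{Proof of Achievability}
Assume that $w\ne1$. The inequalities of Step 1 show that every feasible tuple has $\Delta([S])\ge S/8$. It remains to approach $\Delta_s=1/8$ for all $s$.

Take a sequence of sofic approximations on growing finite subsets of $\Gamma$, with $\epsilon\to0$. Regard $\pi(g)$ as a $D\times D$ permutation matrix. By taking disjoint copies, we may assume that $D$ is even and tends to infinity. Write ${\bf X}\approx{\bf Y}$ if $\rk({\bf X}-{\bf Y})=o(D)$. Then $\pi(g)\pi(g')\approx\pi(g'')$ for every relation. Since $\Gamma$ is torsion-free, each fixed positive power of $\pi(w)$ has $o(D)$ fixed points, so $\pi(w)$ has $o(D)$ cycles. Over any field, the nullity of $\pi(w)-{\bf I}$ is the number of cycles. Thus $\rk(\pi(w)-{\bf I})=D-o(D)$.

Work over a large extension $\F_q$ of $\F_d$, chosen after $D$, and put $n=4D$. We assign a $4D\times D$ matrix ${\bf E}_s$ of rank $D$ to each server.

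\medskip\noindent{\bf Hubs and leaves:} Let ${\bf E}_{e_1},\dots,{\bf E}_{e_4}$ be the four block columns of the identity. Set
\begin{align}
{\bf E}_y={\bf E}_{e_1}-{\bf E}_{e_4},\qquad{\bf E}_{g_{ij}}={\bf E}_{e_i}\pi(g)-{\bf E}_{e_j}.
\end{align}
A leaf gets the matrix of its hub. The four matrices of a basis together have rank $4D$, except for $\{1_{12},w_{12},e_3,e_4\}$, where the rank is $3D+\rk(\pi(w)-{\bf I})=4D-o(D)$.

\medskip\noindent{\bf Checkers:} Each triple $\tau$ can be listed as $(a,b,c)$ so that $[{\bf E}_a,{\bf E}_b]$ has rank $2D$ and ${\bf E}_c\approx{\bf X}+{\bf Y}$, where ${\bf X}$ and ${\bf Y}$ are ${\bf E}_a$ and ${\bf E}_b$ multiplied on the right by invertible matrices. For the first two kinds of triple this holds by definition. For a relation $gg'=g''$,
\begin{align}
{\bf E}_{g_{12}}\pi(g')+{\bf E}_{g'_{23}}={\bf E}_{e_1}\pi(g)\pi(g')-{\bf E}_{e_3}\approx{\bf E}_{g''_{13}}.
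\end{align}
Fix $\lambda\notin\{0,1\}$ and put ${\bf E}_{x_\tau}={\bf X}+\lambda{\bf Y}$. Then $[{\bf E}_{x_\tau},{\bf E}_p]$ has rank $2D-o(D)$ for each $p\in\tau$.

\medskip\noindent{\bf Padding:} All servers of a class get the same matrix. For each auxiliary stream, the requirement that its padding servers each add $D$ to the rank is implied by the nonvanishing of a nonzero polynomial. For large $q$, one choice of the four matrices meets all these requirements. Now the matrices of every set $\cW(k)$ together have rank $4D-o(D)$.

\medskip\noindent{\bf The forms:} In the clique of $\tau$, assign the four terms of \eqref{eq:four} to $a,b,c,x_\tau$. In a clique $t$ of size two, both servers have the same matrix ${\bf E}$. Assign them $\pm\mu_t\Omega({\bf E})$, with $\mu_t\ne0$. The forms of every clique sum to zero, and $\rk\Omega_s=D$ for every server other than a hub.

For a hub $p$, select one of its leaf cliques $t$, give the hub the positive sign there, and fix the other scalars. Then $\Omega_p\approx{\bf E}_p({\bf J}'+\mu_t{\bf J}){\bf E}_p^T$ for a matrix ${\bf J}'$ that does not depend on $\mu_t$. The polynomial $\det({\bf J}'+\mu_t{\bf J})$ has degree $D$ in $\mu_t$, so we can choose a nonzero $\mu_t$ with $\rk\Omega_p\ge D-o(D)$. Different hubs have different leaf cliques, so these choices do not interfere.

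Let $U_s$ be spanned by the columns of ${\bf E}_s$ and of the forms assigned to $s$. Then $\dim U_s=D+o(D)$. For each stream $k$, add $o(D)$ vectors to the subspace of one server of $\cW(k)$, so that $\sum_{s\in\cW(k)}U_s=\F_q^n$. The number of streams does not depend on $D$. Lemma \ref{lem:forms} therefore gives zero-error schemes with
\begin{align}
\Delta_s\le\frac{D-D/2+o(D)}{4D}\longrightarrow\frac18.
\end{align}
This proves \eqref{eq:goal} and Theorem \ref{thm:undec}.

\section{Conclusion}
Without the separate processing constraint, the $\Sigma$-QMAC has an explicit capacity region when each clique has at most two shared servers, and its exact capacity is undecidable with three. Two questions are not settled here. The first concerns networks whose cliques have at most three servers, all of which may be shared. Theorem \ref{thm:main} gives only an inner bound for them, while the proof of Theorem \ref{thm:undec} uses cliques of size four. The second is whether the general capacity can be approximated to any prescribed accuracy, which Theorem \ref{thm:undec} does not exclude.

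\appendix
\section{Proofs of Corollaries \ref{cor:disjoint}, \ref{cor:star} and \ref{cor:sym}}\label{app:cor}
In all three cases $\sigma(\cE)\le2$, so $\Dj=\Dlp$.

\subsection{Proof of Corollary \ref{cor:disjoint}}
With $N_{t,s}=\Delta_s$, we have $\Psi_{\bm\Delta,{\bf N}}(B)=\sum_t\min\{\Delta(\cE(t)),2\Delta(\cE(t)\cap B)\}$. This is nondecreasing in $B$, so \eqref{eq:YJ} is sufficient. Conversely, for any ${\bf N}$, the terms of \eqref{eq:Psi} that belong to clique $t$ add up to at most $2\Delta(\cE(t)\cap B)$. They add up to at most $\Delta(\cE(t))$ if $\cE(t)\subset B$. Let $B$ be the union of $\cW(k)$ and the cliques with $\Delta(\cE(t))<2\Delta(\cE(t)\cap\cW(k))$. The constraint for this $B$ implies \eqref{eq:YJ}.

\subsection{Proof of Corollary \ref{cor:star}}
Any scheme is also a scheme for the single clique $[S]$, so Corollary \ref{cor:disjoint} shows that \eqref{eq:full} is necessary. Conversely, put $N_{t,s_0}=N_{t,s}=\Delta_s$ on the clique $\{s_0,s\}$. Then $\Psi_{\bm\Delta,{\bf N}}(B)=2\Delta(B)$ if $s_0\notin B$, and $\Psi_{\bm\Delta,{\bf N}}(B)=\min\{2\Delta_{s_0},\Delta([S])\}$ if $s_0\in B$. For $\bm\Delta$ in \eqref{eq:full} we have $\Delta_{s_0}\ge1/2$, so both values are at least $1$ when $B$ contains some $\cW(k)$.

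\subsection{Proof of Corollary \ref{cor:sym}}
By concavity, averaging over permutations of $[S]$ preserves the constraints and the total cost. So we may take $\Delta_s=\Delta$ and $N_{t,s}=N$ throughout. Let $z=\min\{\Delta,(S-1)N\}$. For $|B|=\alpha$,
\begin{align}
1\le\alpha(\Delta+z)-\alpha(\alpha-1)N\le\alpha\Delta+\frac{\alpha(S-\alpha)}{S-1}\,z\le\frac{\alpha(2S-\alpha-1)}{S-1}\,\Delta.
\end{align}
This bounds the rate $1/(S\Delta)$ by the stated value. The same value is achieved with separate processing, by \cite[Corollary 4]{YJ} with $\beta=2$.

\section{Proof of Lemma \ref{lem:lattice}}\label{app:lattice}
Let $\alpha=(X,M)$, $\beta=(Y,M')$ and $\gamma=(Z,M'')$ be independent, and put $O=MM'M''$.

\medskip\noindent{\bf Order and joins:} By \eqref{eq:KV},
\begin{align}
\delta(\alpha|\gamma)\le\delta(\alpha+\beta|\gamma)=\delta(\beta|\gamma)+\delta(\alpha|\beta+\gamma)\le\delta(\beta|\gamma)+\delta(\alpha|\beta),
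\end{align}
so $\preceq$ is transitive. Now let $\alpha\preceq\alpha$ and $\beta\preceq\beta$. The first inequality in \eqref{eq:KV} gives $\alpha,\beta\preceq\alpha+\beta$. The second shows that $\alpha+\beta\preceq\gamma$ whenever $\alpha,\beta\preceq\gamma$. In particular $\alpha+\beta$ lies in $\cL$ and is the join. The constant variable $0$ is the least element.

If $\alpha\preceq\beta$, then $h(\alpha)\le h(\alpha+\beta)=h(\beta)$, and equality implies $\beta\preceq\alpha$. So $h$ is well defined and strictly increasing on $\cL$.

\medskip\noindent{\bf Signs:} We have
\begin{align}
H(X+Y|O)+H(Y+Z|O)&\ge H(X-Z,X+Y|O)\notag\\
&\ge H(X-Z|O)+H(X+Y|X,Z,O).
\end{align}
The last term is $H(Y|M')$. Taking three copies of $\beta\in\cL$ gives $h(\beta-\beta)\le2h(\beta+\beta)-h(\beta)=h(\beta)$. Thus $-\beta=(-Y,M')$ is equivalent to $\beta$, and $h(\alpha-\beta)=h(\alpha+\beta)$ for $\alpha,\beta\in\cL$.

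\medskip\noindent{\bf Meets:} For $\alpha,\beta\in\cL$, let $\mu$ be the variable $X$ with side information $(X-Y,M,M')$. By the chain rule,
\begin{align}\label{eq:val}
h(\mu)=h(\alpha)+h(\beta)-h(\alpha-\beta)=h(\alpha)+h(\beta)-h(\alpha\vee\beta).
\end{align}
Removing $(X-Y,M')$ from the side information gives $h(\alpha+\mu)\le h(\alpha+\alpha)=h(\alpha)$. So $\mu\preceq\alpha$. Since $X-Y$ is known, replacing $X$ by $Y$ in $\mu$ does not change $h(\beta+\mu)$, and the same argument gives $\mu\preceq\beta$. If $\gamma$ is any variable with $\gamma\preceq\alpha,\beta$, then
\begin{align}
H(X+Z|X-Y,O)&=H(X+Z,Y+Z|O)-H(X-Y|O)\notag\\
&\le H(X+Z|O)+H(Y+Z|O)-H(X-Y|O).
\end{align}
In the limit, $h(\mu+\gamma)\le h(\alpha)+h(\beta)-h(\alpha-\beta)=h(\mu)$, that is, $\gamma\preceq\mu$. The case $\gamma=\mu$ shows that $\mu\in\cL$. So $\mu=\alpha\wedge\beta$, and \eqref{eq:val} is the claimed identity for $h$.

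\medskip\noindent{\bf Modularity:} If $\alpha\preceq\gamma$ in $\cL$, then $\alpha\vee(\beta\wedge\gamma)\preceq(\alpha\vee\beta)\wedge\gamma$. By \eqref{eq:val}, $h$ takes the value $h(\alpha)+h(\beta\wedge\gamma)-h(\alpha\wedge\beta)$ on both sides. Since $h$ is strictly increasing, the two sides are equal.\hfill$\square$

\end{document}
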